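# Beyond class two: solvable multiplicative groups of braces and of skew braces of nilpotent type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite solvable group whose Sylow subgroups have class at most two is known to be an IYB group. We extend this to a family of Sylow $p$-subgroups of class up to $p-1$, and show that class three alone does not suffice at any odd prime. For skew braces of nilpotent type we raise the class bound from $2$ to $p+1$ (to $p$ in the Hall–Higman exceptional case), and give counterexamples of class $p+2$ for every prime $p$. This disproves a conjecture of Cedó and Okniński.

## 1. Introduction

All groups are finite. A group is an *IYB group* if it is the multiplicative group of a left brace. A skew left brace is of *nilpotent type* if its additive group is nilpotent. Its multiplicative group is then solvable [By].

### Previous results

Cedó and Okniński [CO, Theorems 2.5 and 2.6] proved that a solvable group is IYB if its Sylow subgroups have class at most two and its Sylow $2$-subgroups are abelian. Meng, Ballester-Bolinches and Jiménez-Seral weakened [MBJ1] and then removed [MBJ2] the last condition. So the best previous result is:

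> A solvable group all of whose Sylow subgroups have class at most two is IYB [MBJ2, Theorem A].

In the negative direction, there are non-IYB $p$-groups of class nine (Bachiller [Ba]) and class eight (Gong [Go]). The smallest solvable non-IYB group has order $384$ [N].

Cedó and Okniński also proved that a solvable group is the multiplicative group of a skew brace of nilpotent type if it has a Sylow tower, or if its Sylow subgroups have class at most two [CO, Theorems 3.3 and 3.5]. They conjectured that this holds for every solvable group [CO, Conjecture 3.2].

### New results

A $p$-group of class less than $p$ has a Lie ring $L$ under the Lazard correspondence [Kh]. Call the group, and $L$, *Carnot* if $L$ has a grading $L=\bigoplus_{i\ge1}L_i$ and is generated by $L_1$. Examples are abelian $p$-groups, the unitriangular groups $\mathrm{UT}_n(\mathbb F_{p^k})$ with $n\le p$, and the relatively free groups of exponent $p^k$ and class $c<p$. If $P$ is Carnot, so is $P/Z(P)$, because the centre of a graded Lie ring is graded.

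**Theorem A.** *Let $G$ be a solvable group whose Sylow $2$-subgroups have class at most two. Suppose that for every odd prime $p$, a Sylow $p$-subgroup $P$ has class less than $p$ and $P/Z(P)$ is Carnot. Then $G$ is an IYB group.*

The theorem of [MBJ2] is the case in which every $P/Z(P)$ is abelian. Here is a consequence that needs no Lie theory to state.

**Corollary.** *A solvable group is IYB if its Sylow $2$- and $3$-subgroups have class at most two and, for each $p\ge5$, its Sylow $p$-subgroups $P$ have class at most three and satisfy $\gamma_3(P)\cap(P')^p=1$.*

The last condition holds if $P$ has class two, and also if $P'$ has exponent $p$. It cannot be omitted.

**Theorem B.** *For every odd prime $p$ there is a solvable non-IYB group $P\rtimes H$ whose Sylow $p$-subgroup $P$ has class three, with $P'$ of exponent $p^2$, and whose other Sylow subgroups are abelian. For $p\ge5$ one can take $|P|=p^9$ and $H=A_4$.*

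For skew braces a bound on the class is enough. Call $p$ *exceptional for $G$* if $p$ is a Fermat prime $(3,5,17,\dots)$ and the Sylow $2$-subgroups of $G$ are non-abelian.

**Theorem C.** *Let $G$ be solvable. Suppose that for each prime $p$ at least one of the following holds:*

1. *$G$ has $p$-length at most one;*
2. *the Sylow $p$-subgroups have class at most $p$;*
3. *the Sylow $p$-subgroups have class $p+1$, and $p$ is not exceptional for $G$.*

*Then $G$ is the multiplicative group of a skew brace of nilpotent type. In particular, this holds whenever all Sylow subgroups of $G$ have class at most three.*

A group with a Sylow tower has $p$-length at most one for all $p$. So Theorem C contains both skew brace theorems of [CO].

**Theorem D.** *For every prime $p$ there is a solvable group $G$ that is not the multiplicative group of any skew brace of nilpotent type, whose Sylow $p$-subgroups have class $p+2$, and whose other Sylow subgroups are abelian. If $p$ is odd, $G$ has odd order.*

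Thus the Cedó–Okniński conjecture is false. The uniform bound three in Theorem C is optimal, and so is the bound $p+1$ at every prime.

Two limitations remain. Theorem A does not relax the class hypothesis at the primes $2$ and $3$. For an exceptional prime, Theorems C and D leave the single class $p+1$ undecided.

We write $[x,y]=xyx^{-1}y^{-1}$, and $[B,{}_eP]=[B,P,\dots,P]$ with $e$ copies of $P$. Standard facts on Hall subgroups and coprime action are used freely.

## 2. Working one prime at a time

An action of $G$ on a group $N$ is *affine* if
$$g\cdot x=\delta(g)\lambda_g(x),$$
where $\lambda:G\to\operatorname{Aut}N$ is a homomorphism, called the *linear part*. Then $\delta(g)=g\cdot1$ is a cocycle: $\delta(gh)=\delta(g)\lambda_g(\delta(h))$. A skew brace with multiplicative group $G$ and additive group $N$ exists if and only if $G$ has a regular affine action on $N$ [GV].

A *$p$-model* of a solvable group $G$ is a transitive affine action on a group $N$ of order $|G|_p$. It is *abelian* if $N$ is abelian. The next lemma is elementary and is not claimed as new; its forward direction is the argument of [By].

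**Lemma 1.** *A solvable group $G$ is the multiplicative group of a skew brace of nilpotent type if and only if it has a $p$-model for every $p$. It is IYB if and only if it has an abelian $p$-model for every $p$.*

*Proof.* A regular affine action on a nilpotent group $N$ induces a $p$-model on $N/O_{p'}(N)$. Conversely, given $p$-models $N_p$, let $G$ act diagonally on $\prod_pN_p$, which has order $|G|$. A point stabilizer is a $p'$-group for every $p$, so it is trivial. Hence the action is regular. ∎

A $p$-model of $G/O_{p'}(G)$ is also a $p$-model of $G$. In a $p$-model the point stabilizers are Hall $p'$-subgroups, so every $p$-subgroup acts freely.

Conjugating an affine action by the left translation by $x\in N$ gives an affine action with the same linear part and with cocycle
$$\delta_x(g)=x^{-1}(g\cdot x).$$
Hall $p'$-subgroups are conjugate, so in a $p$-model we may assume that a prescribed Hall $p'$-subgroup $H$ fixes $1$. Then $H$ acts by automorphisms, and $\delta(hgh^{-1})=\lambda_h(\delta(g))$ for $h\in H$.

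## 3. A structure theorem

Fix a solvable group $G$ and a Sylow $p$-subgroup $P$. Let $K=O^{p'}(G)$ be the normal closure of $P$. Put
$$e=\begin{cases}p-2&\text{if $p$ is exceptional for $G$,}\\ p-1&\text{otherwise.}\end{cases}$$
Thus $e\ge1$, and $e$ does not decrease on passing to a quotient of $G$. We use two classical results.

* **(HH)** If a quotient $\Gamma$ of $G$ with $O_p(\Gamma)=1$ acts faithfully on an $\mathbb F_p$-space, and $x\in\Gamma$ has order $p$, then $(x-1)^e\ne0$. This is a special case of [HH, Theorem B].
* **(L)** The $p$-length of a solvable group is at most the derived length of its Sylow $p$-subgroups. See [HH, Theorem A] for odd $p$ and [Br] for $p=2$.

**Lemma 2.** *If $A\le B$ are normal $p$-subgroups of $G$ and $[B,{}_eP]\le A$, then every $p'$-subgroup of $K$ centralizes $B/A$.*

*Proof.* Let $U$ be a chief factor of $G$ between $A$ and $B$. Then $O_p(G/C_G(U))=1$, and $(x-1)^eU=0$ for all $x\in P$. By (HH), $P$ centralizes $U$, and hence so does $K$. The lemma follows by coprime action. ∎

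**Proposition 3.** *Suppose $O_{p'}(G)=1$ and $P$ has class at most $e+2$. Then there are a normal $p$-subgroup $W$ of $G$ and a $p'$-subgroup $R\le K$ such that, with $M=N_G(R)$:*

1. *$G=WM$, and $M/R$ has a normal Sylow $p$-subgroup;*
2. *$W\cap M\le Z(K)$;*
3. *if $P$ has class at most $e+1$, then $W$ is abelian and $W\cap M=1$.*

*Proof.* Let $Q=O_p(G)$. We first show that $G/Q$ has $p$-length at most one. If $e=1$, then $P$ has class at most three. So $P$ is metabelian, and (L) applies.

Suppose $e\ge2$. Let $J$ be the augmentation ideal of $\mathbb F_pP$, and let $U$ be a $p$-chief factor of $G$. Then $J^{e+2}U=0$. For $z\in P'$ we have $z-1\in J^2$, so $(z-1)^eU\subseteq J^{2e}U=0$. By (HH), $P'$ centralizes $U$. The intersection of the centralizers of all $p$-chief factors is $O_{p',p}(G)=Q$. So $P/Q$ is abelian, and (L) applies to $G/Q$.

It follows that $K/Q$ has a normal $p$-complement $QR/Q$, where $R$ is a Hall $p'$-subgroup of $K$. In particular $K=RP$. Put $W=[Q,R]$, so that $W=[W,R]$. The subgroup $WR=O^p(QR)$ is normal in $G$, and hence so is $W$.

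The Frattini argument gives $G=WM$. Also $(M\cap K)/R$ is a normal Sylow $p$-subgroup of $M/R$. This proves (1).

Put $C=W\cap M=C_W(R)$ and $D=[W,{}_eP]\le\gamma_{e+1}(P)$. By Lemma 2 and the equality $W=[W,R]$,
$$W\text{ is the normal closure of }D\text{ in }G.\tag{3.1}$$
If $P$ has class at most $e+1$, then $D\le Z(W)$. So $W$ is abelian by (3.1), and $C=1$ by coprime action. This proves (3).

In general $D\le Z_2(W)$, so $W$ has class at most two. Coprime action gives
$$C\le W',\qquad W'=C\times[W',R].$$
Both factors are centralized by $W$ and normalized by $M$. The projection $\pi:W'\to C$ is therefore $G$-equivariant. Since commutation in $W$ is bilinear,
$$Y=\{v\in W:\ \pi([v,w])\in Z(K)\text{ for all }w\in W\}$$
is a normal subgroup of $G$.

Let $d\in D$ and $w\in W$. Then $[d,w]\in\gamma_{e+2}(P)\le Z(P)$, so $P$ centralizes $\pi([d,w])$. This element lies in $C$, so $R$ centralizes it too. As $K=RP$, we get $D\le Y$. By (3.1), $Y=W$, and therefore $C=\pi(W')\le Z(K)$. ∎

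## 4. Proof of Theorem C

By Lemma 1, it suffices to construct a $p$-model for each $p$.

First let $M$ be any solvable group with a normal $p'$-subgroup $R$ such that $M/R$ has a normal Sylow $p$-subgroup. Let $T$ be a Sylow $p$-subgroup of $M$. Then $M=N_M(T)R$ and $N_M(T)=T\rtimes S$ for a $p'$-group $S$. Identify the coset space $M/RS$ with $T$. An element $m=tsr$, with $t\in T$, $s\in S$, $r\in R$, acts by
$$m\cdot x=t\,sxs^{-1}\qquad(x\in T).\tag{4.1}$$
This is a $p$-model of $M$, which settles case (1).

In cases (2) and (3) we may assume $O_{p'}(G)=1$, and the class is at most $e+2$. Take $W,R,M$ from Proposition 3 and $T,S$ as above. Put $C=W\cap M\le T$. The external semidirect product $W\rtimes M$ acts affinely and transitively on the direct product $W\times T$ by
$$(w,m)\cdot(v,x)=(w\,mvm^{-1},\ m\cdot x).\tag{4.2}$$

The subgroups $W,T,R$ lie in $K$, so they centralize $C$. Hence $\Delta=\{(c^{-1},c):c\in C\}$ is central in $W\times T$. Moreover, the linear part of (4.1) agrees on $C$ with conjugation by $m$. So the linear part of (4.2) preserves $\Delta$, and the action descends to $N=(W\times T)/\Delta$.

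The kernel of the multiplication map $W\rtimes M\to G$ consists of the pairs $(c^{-1},c)$ with $c\in C$. Such a pair sends $(v,x)$ to $(c^{-1}v,cx)$, so it acts trivially on $N$. Finally $|N|=|W||T|/|C|=|G|_p$. Thus $N$ is a $p$-model of $G$. ∎

## 5. Proof of Theorem A

The product in the next lemma is the classical left-symmetric product on a positively graded Lie algebra (see [Bu]). Requiring a grading only modulo the centre is in the spirit of Scheuneman's theorem on three-step nilpotent Lie algebras [Sc].

**Lemma 4.** *Let $T$ be a $p$-group of class less than $p$, with Lie ring $\mathfrak t$, and let $S\le\operatorname{Aut}T$ be a $p'$-group. Let $\mathfrak z$ be an $S$-invariant central ideal. Suppose that $\bar{\mathfrak t}=\mathfrak t/\mathfrak z$ has a derivation $D$ with $(D-1)\bar{\mathfrak t}\subseteq[\bar{\mathfrak t},\bar{\mathfrak t}]$. Then $T\rtimes S$ has an abelian $p$-model.*

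*Proof.* Replacing $D$ by $|S|^{-1}\sum_s sDs^{-1}$, we may assume that $D$ commutes with $S$. By induction, $(D-i)\gamma_i(\bar{\mathfrak t})\subseteq\gamma_{i+1}(\bar{\mathfrak t})$. Since $1,\dots,p-1$ are distinct modulo $p$, the $S$-invariant subgroups $\bar{\mathfrak t}_i=\ker(D-i)$, for $1\le i<p$, satisfy
$$\gamma_j(\bar{\mathfrak t})=\bigoplus_{i\ge j}\bar{\mathfrak t}_i,\qquad[\bar{\mathfrak t}_i,\bar{\mathfrak t}_j]\subseteq\bar{\mathfrak t}_{i+j}.$$
Here we put $\bar{\mathfrak t}_i=0$ for $i\ge p$.

For $x\in\mathfrak t$, let $x_i\in\gamma_i(\mathfrak t)$ lift the $i$-th component of $x+\mathfrak z$. Define
$$x*y=\sum_{i+j<p}\frac{j}{i+j}\,[x_i,y_j]\in\mathfrak t.$$
This does not depend on the lifts, because $\mathfrak z$ is central. The product is biadditive and $S$-equivariant, and $\mathfrak t*\gamma_j(\mathfrak t)\subseteq\gamma_{j+1}(\mathfrak t)$. Furthermore
$$x*y-y*x=[x,y],\qquad x*(y*z)-y*(x*z)=[x,y]*z.\tag{5.1}$$
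The first identity holds because $\gamma_p(\mathfrak t)=0$. For the second, we may take $x,y,z$ homogeneous modulo $\mathfrak z$, of degrees $i,j,k$. If $i+j+k\ge p$, every term vanishes. Otherwise the identity is the Jacobi identity multiplied by $k/(i+j+k)$.

Choose $n$ with $p^n\mathfrak t=0$. Define endomorphisms of $\mathfrak t\oplus\mathbb Z/p^n$ by
$$\rho(x)(y,a)=(x*y+ax,\ 0).$$
By (5.1), $\rho$ is a Lie homomorphism. Any product of $p$ operators $\rho(x)$ is zero. So the exponential series and the Baker–Campbell–Hausdorff formula for these operators involve only denominators prime to $p$. Hence $x\mapsto\exp\rho(x)$ is a homomorphism on $T$.

Restricting to $\mathfrak t\times\{1\}$ gives an affine action of $T$ on $(\mathfrak t,+)$. If $x\in\gamma_j(\mathfrak t)\setminus\gamma_{j+1}(\mathfrak t)$, then $x\cdot0\equiv x\not\equiv0$ modulo $\gamma_{j+1}(\mathfrak t)$. So the action is regular. It is $S$-equivariant, and therefore extends to $T\rtimes S$. ∎

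*Proof of Theorem A.* Fix $p$. We construct an abelian $p$-model, and may assume $O_{p'}(G)=1$. The Sylow $p$-subgroups have class at most $\max(2,p-1)\le e+1$. By Proposition 3, $G=W\rtimes M$ with $W$ abelian.

Take $T,S$ as in Section 4, and let $\bar S$ be the image of $S$ in $\operatorname{Aut}T$. By (4.1), $M$ maps onto $T\rtimes\bar S$. If $T\rtimes\bar S$ has an abelian $p$-model $A$, then formula (4.2) makes $W\times A$ an abelian $p$-model of $G$. It remains to find $A$.

Let $p=2$. A $2$-group of class at most two has a brace structure invariant under any given group of automorphisms of odd order ([MBJ2, Theorem B]; see also [Ei]). Explicitly, choose a bilinear map $\beta:T/Z(T)\times T/Z(T)\to Z(T)$ with $\beta(x,y)\beta(y,x)^{-1}=[x,y]$, average it over $\bar S$, and put $x+y=xy\,\beta(x,y)^{-1}$. Then $A=(T,+)$ is the required model.

Let $p$ be odd. The Sylow subgroup $WT$ has Lie ring $L=\mathfrak w\rtimes\mathfrak t$, with $\mathfrak w$ abelian. Hence
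$$Z(L)=C_{\mathfrak w}(\mathfrak t)\oplus\mathfrak z,\qquad\text{where }\ \mathfrak z=\{t\in Z(\mathfrak t):[t,\mathfrak w]=0\}.$$
The ideal $\mathfrak z$ is $S$-invariant, and
$$\bar L=L/Z(L)=\bigl(\mathfrak w/C_{\mathfrak w}(\mathfrak t)\bigr)\rtimes\bar{\mathfrak t},\qquad\bar{\mathfrak t}=\mathfrak t/\mathfrak z.$$
Since $\bar L$ is Carnot, multiplication by $i$ in degree $i$ is a derivation $D_0$ with $(D_0-1)\bar L\subseteq[\bar L,\bar L]$. Restrict $D_0$ to $\bar{\mathfrak t}$ and compose with the projection $\bar L\to\bar{\mathfrak t}$. The result is a derivation satisfying the hypothesis of Lemma 4, which provides $A$.

Lemma 1 completes the proof. ∎

*Proof of the Corollary.* For $p=3$ the group $P/Z(P)$ is abelian. Let $p\ge5$, let $L$ be the Lie ring of $P$, and put $\bar L=L/Z(L)$. The hypothesis says that $\gamma_3(L)\cap pL'=0$. So $p\gamma_3(L)=0$, and thus $p\bar L'=0$.

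Suppose $u\in L'$ and $u\equiv px\pmod{Z(L)}$. Then $[u,y]=p[x,y]\in\gamma_3(L)\cap pL'=0$ for all $y$. This shows that $\bar L'\cap p\bar L=0$.

Therefore $\bar L'$ embeds in the vector space $\bar L/p\bar L$, and so has an additive complement $\bar L_1$ in $\bar L$. As $\bar L$ has class at most two, $\bar L=\bar L_1\oplus\bar L'$ is a Carnot grading. Theorem A applies. ∎

## 6. Proof of Theorem B

Obstructing braces by means of left-symmetric algebras goes back to Rump and Bachiller [Ba], and Gong [Go] applied this to congruence groups. Here an irreducible group of operators brings the class down to three.

**The group.** Put $n=3$ if $p\ge5$, and $n=11$ if $p=3$. For $1\le i\le4$ let
$$P_i=\{g\in\mathrm{GL}_n(\mathbb Z/p^4):\ g^{\mathsf T}g=1,\ g\equiv1\bmod p^i\},\qquad P=P_1.$$
For $i\le3$, the map $1+p^iX\mapsto X\bmod p$ identifies $P_i/P_{i+1}$ with $V=\mathfrak{so}_n(\mathbb F_p)$. Surjectivity follows from the Cayley transform.

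Under these identifications, commutators induce the Lie bracket, and $p$-th powers induce the identity map from each layer to the next. Since $V$ is perfect, $\gamma_i(P)=P_i$. So $P$ has class three and $P'$ has exponent $p^2$.

Index the coordinates by $\mathbb F_n$. Let $H=H_1\rtimes H_2$, where $H_1$ consists of the diagonal sign matrices of determinant one, and $H_2$ consists of the permutations $i\mapsto ai+b$ with $a$ a non-zero square. Then $H$ is a solvable $p'$-group with abelian Sylow subgroups, and $H\cong A_4$ when $n=3$. It acts on $P$ by conjugation.

The basis vectors $E_{ij}-E_{ji}$ ($i<j$) of $V$ afford distinct non-trivial characters of $H_1$. Since $-1$ is not a square modulo $n$, the group $H_2$ is transitive on unordered pairs. So $V$ is an irreducible $H$-module. Taking $p$-th powers now shows that the $P_i$ are the only $H$-invariant subgroups of $P$.

**A brace would give a left-symmetric product on $V$.** Suppose $P\rtimes H$ has an abelian $p$-model $N$, written additively, with $H$ fixing $0$. Then $\delta:P\to N$ is an $H$-equivariant bijection.

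Take a composition series $N=N_1>N_2>\cdots$ of the module given by $\lambda$. The group $P$ acts trivially on its factors. So the preimages $\delta^{-1}(N_i)$ form a series of $H$-invariant subgroups with elementary abelian factors. This forces $\delta(P_i)=N_i$ and $N_4=0$. We use $\delta$ to identify $N_i/N_{i+1}$ with $V$.

Put $\nu_g=\lambda_g-1$ for $g\in P$. Both $\nu_g$ and multiplication by $p$ map $N_i$ into $N_{i+1}$. For $g\in P_i$ with $i\le2$, since $p$ is odd,
$$\delta(g^p)=\sum_{k=1}^p\binom pk\nu_g^{k-1}\delta(g)\equiv p\,\delta(g)\pmod{N_{i+2}}.$$
So multiplication by $p$ induces the identity of $V$ from each layer to the next. In particular $N_2=pN$. It also follows that $\nu_g$ induces the same endomorphism of $V$ as a map $N_1/N_2\to N_2/N_3$ and as a map $N_2/N_3\to N_3$. This endomorphism depends additively on $g$, hence only on the image $x\in V$ of $g$. Call it $L_x$.

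Let $g,h\in P$ have images $x,y\in V$. For $k\in P_2$ we have $\nu_kN\subseteq N_3$. Since $gh=[g,h]hg$, we obtain
$$\delta([g,h])\equiv\delta(gh)-\delta(hg)=\nu_g\delta(h)-\nu_h\delta(g)\pmod{N_3}.$$
That is,
$$L_xy-L_yx=[x,y].\tag{6.1}$$

For $k\in P_2$, the map $N_1/N_2\to N_3$ induced by $\nu_k$ depends additively on $k$, hence only on the image $u\in P_2/P_3=V$ of $k$. This map is $L_u$, because $\nu_{g^p}=p\nu_g$. Since $\nu_{[g,h]}=\nu_g\nu_h-\nu_h\nu_g$, we get
$$[L_x,L_y]=L_{[x,y]}.\tag{6.2}$$

**No such product exists.** The map $(x,y)\mapsto L_xy$ is $H$-equivariant. Let $e_1,e_2,e_3$ be the standard basis of a coordinate subalgebra $\mathfrak{so}_3\le V$, with $[e_1,e_2]=e_3$ and cyclically. Comparing characters of $H_1$ and using (6.1), we find scalars $a_1,a_2,a_3$ with
$$L_{e_1}e_1=0,\qquad L_{e_1}e_2=a_3e_3,\qquad L_{e_2}e_1=(a_3-1)e_3,$$
and cyclically. Apply $[L_{e_1},L_{e_2}]=L_{e_3}$ to $e_1$ and to $e_2$. This gives
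$$(a_3-1)(a_2-1)=a_2,\qquad a_3a_1=1-a_1,$$
and cyclically.

Substituting $a_2a_3=1-a_3$ into the first equation gives $a_2+a_3=1$. Together with its cyclic shifts, this forces $a_i=\frac12$ for all $i$. The second equation then reads $\frac14=\frac12$, a contradiction. By Lemma 1, $P\rtimes H$ is not IYB. ∎

## 7. Proof of Theorem D

We first prove a rigidity lemma. We then construct a group with an abelian normal subgroup $C$ that cannot act by central translations in any $p$-model. Finally we attach Heisenberg groups along $C$, and the rigidity lemma forces $C$ to act in exactly that way.

### 7.1 Rigidity

**Lemma 5.** *Let $R$ be a $p'$-group and $U$ an irreducible $\mathbb F_pR$-module. Let $U\rtimes R$ act affinely on a $p$-group $N$, with $R$ fixing $1$ and $U$ acting freely.*

1. *$U$ is an $R$-composition factor of $N$.*
2. *If it occurs exactly once and $\operatorname{End}_R(U)=\mathbb F_p$, then $\lambda_u$ fixes $C_N(R)$ pointwise for all $u\in U$.*

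*Proof.* Let $N=N_1>N_2>\dots>1$ be part of a chief series of $N\rtimes_\lambda(UR)$. The normal $p$-subgroup $NU$ centralizes each factor. So the factors are irreducible $R$-modules.

Let $f:U\to N$ be a non-trivial $R$-equivariant cocycle, and let $j$ be maximal with $f(U)\subseteq N_j$. Then $f$ induces a non-zero $R$-homomorphism $\bar f:U\to N_j/N_{j+1}$, which must be an isomorphism. Taking $f=\delta$ proves (1).

Under the hypotheses of (2), the index $j$ does not depend on $f$. So every equivariant cocycle $f$ takes values in $N_j$, and $f$ is trivial if and only if
$$\bar f\in\operatorname{Hom}_R(U,N_j/N_{j+1})\cong\mathbb F_p$$
is zero.

For $x\in C_N(R)$, both $\psi_x(u)=x^{-1}\lambda_u(x)$ and $\delta_x(u)=x^{-1}(u\cdot x)$ are equivariant cocycles. They satisfy
$$\psi_{xy}(u)=y^{-1}\psi_x(u)y\,\psi_y(u),\qquad\delta_x(u)=x^{-1}\delta(u)x\,\psi_x(u).$$
Thus $x\mapsto\bar\psi_x$ is a homomorphism $C_N(R)\to\mathbb F_p$, and $\bar\delta_x=\bar\delta+\bar\psi_x$.

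Since $U$ acts freely, $\bar\delta_x\ne0$ for all $x$. So this homomorphism omits the value $-\bar\delta$. A non-surjective homomorphism to $\mathbb F_p$ is zero. Hence every $\psi_x$ is trivial. ∎

### 7.2 An obstruction to central translations

We start from a mod $p$ version of Milnor's reduced free group [Mi]. Take the free associative algebra $\mathbb F_p\langle X_1,X_2,X_3\rangle$ modulo all monomials with a repeated letter. Let $T_0$ be the group generated by the units $x_i=1+X_i$, which have order $p$. Put
$$c_1=[x_2,x_3]=1+[X_2,X_3],\qquad z_1=1+[X_1,[X_2,X_3]],$$
where brackets of the $X_i$ are ring commutators. Define $c_2,c_3,z_2,z_3$ cyclically. Direct multiplication shows the following.

* The $z_i$ generate a central subgroup $Z\cong\mathbb F_p^2$. Up to scalars, their only linear relation is the Jacobi relation $z_1z_2z_3=1$.
* $C_0=\langle c_1,c_2,c_3\rangle\times Z$ is a normal elementary abelian subgroup of order $p^5$. The images of the $x_i$ are a basis of $T_0/C_0\cong\mathbb F_p^3$.
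* $x_ic_ix_i^{-1}=c_iz_i$, and $x_i$ commutes with $c_j$ for $j\ne i$. In particular $C_{C_0}(T_0)=Z$.

Let $S$ be cyclic of prime order $\ell>p^2$, and let $A$ be a non-trivial irreducible $\mathbb F_pS$-module. Since $\ell$ divides $|A|-1$, we have $\dim A\ge3$. Choose a linear surjection
$$\theta=(\varphi_1,\varphi_2,\varphi_3):A\to T_0/C_0=\mathbb F_p^3.$$
Define
$$T=\{(a,(t_s)_{s\in S})\in A\times T_0^S:\ t_sC_0=\theta(s^{-1}a)\text{ for all }s\},\qquad C=C_0^S,$$
where $T_0^S$ and $C_0^S$ are direct powers. The group $S$ acts on $T$ by $s'(a,(t_s))=(s'a,(t_{s'^{-1}s}))$, and $T/C\cong A$ as $S$-modules. Let $\sigma:T\to T_0$ be the projection to the coordinate $s=1$. It is surjective.

**Lemma 6.** *The group $T\rtimes S$ has no $p$-model $F$ in which $S$ fixes $1$ and*
$$c\cdot y=\delta(c)y=y\,\delta(c)\qquad(c\in C,\ y\in F).\tag{7.1}$$

*Proof.* Let $\chi:C\to\mathbb F_p$ send $c$ to the exponent of $c_1$ in $\sigma(c)$ modulo $Z$. We first claim:
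$$\text{if $f:A\to C$ is a cocycle and $\varphi_1(a)=0$, then $\chi(f(a))=0$.}\tag{7.2}$$

Write $C$ and $C_0$ additively for the moment, and let $\sigma f(a)\equiv\sum_if_i(a)c_i\pmod Z$. The $f_i$ are linear forms on $A$. As $A$ is abelian, the cocycle identity gives $a\cdot f(b)-f(b)=b\cdot f(a)-f(a)$. Hence
$$\sum_i\bigl(\varphi_i(a)f_i(b)-\varphi_i(b)f_i(a)\bigr)z_i=0.$$
It follows that $\varphi_1\wedge f_1=\varphi_2\wedge f_2=\varphi_3\wedge f_3$ in $\Lambda^2A^*$. Expand this $2$-form using a basis of $A^*$ that contains $\varphi_1,\varphi_2,\varphi_3$. Each monomial that occurs must contain all three, so the form is zero. Thus $f_1\in\mathbb F_p\varphi_1$, which proves (7.2).

Now suppose $F$ exists. By (7.1), $\lambda$ is trivial on $C$, and $\delta$ embeds $C$ as a central subgroup of $F$. Identify $C$ with this subgroup. Conjugating the translation by $c$ with $g\in TS$ gives the translation by $\lambda_g(c)$. So $\lambda_g(c)=gcg^{-1}$.

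The group $A\rtimes S$ acts affinely on $F/C$, with $A$ acting regularly. By Lemma 5(1), $F/C$ is an irreducible $S$-module isomorphic to $A$. In particular $F/C$ is abelian, and the normal $p$-subgroup $T$ acts trivially on it through $\lambda$. This has two consequences.

* For each $y\in F$, the map $\beta_y(t)=y^{-1}\lambda_t(y)$ is a cocycle $A=T/C\to C$.
* Every commutator of $F$ lies in $C$. It is fixed by $T$, since $\lambda_t$ changes its entries only by central elements. So $\sigma$ maps it into $Z$, and $\chi$ vanishes on it.

Choose $t,t'\in T$ with $\sigma(t)=x_2$ and $\sigma(t')=x_3$. Put $y=\delta(t)$ and $y'=\delta(t')$. Then
$$\delta(tt')=yy'\beta_{y'}(t),\qquad\delta(t't)=y'y\,\beta_y(t').$$
From $tt'=[t,t']t't$ and (7.1) we obtain, in $C$,
$$[t,t']=[y,y']\,\beta_{y'}(t)\,\beta_y(t')^{-1}.$$
The value of $\chi$ on the left side is $1$. On the right side it is $0$, by the two consequences above and (7.2), since $\varphi_1$ vanishes on the images of $t$ and $t'$. This is a contradiction. ∎

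### 7.3 The counterexample

**Heisenberg groups.** Choose a prime $r>p$ and a prime divisor $q$ of $(p^r-1)/(p-1)$. If $p\equiv1\pmod q$, then $q=r>p$, which is absurd. So $p$ has order $r$ modulo $q$, and $q>r$. Both $r$ and $q$ are odd. In Section 7.2, take $\ell>\max(q,p^2)$.

Let $R_1=\mathbb Z/q\rtimes\mathbb Z/r$ act on $U=\mathbb F_{p^r}$ by the $q$-th roots of unity and the Frobenius map. These roots of unity generate the field, so $U$ is irreducible and $\operatorname{End}_{R_1}(U)=\mathbb F_p$. The same holds for the dual module $U^*$. Also $U\not\cong U^*$, because $-1$ is not a power of $p$ modulo $q$.

Let $E=U\times U^*\times\mathbb F_p$ be the Heisenberg group, with product
$$(u,f,a)(u',f',a')=(u+u',\ f+f',\ a+a'+f(u')).$$
The group $R_1$ acts on $E$ and centralizes $Z(E)=\mathbb F_p$. The $R_1$-invariant subgroups $U$ and $U^*$ generate $E$.

**The group $G$.** Let $I\subseteq C=C_0^S$ consist of the elements that have an entry $c_iz_i^k$ ($1\le i\le3$, $k\in\mathbb F_p$) in one coordinate and $1$ elsewhere. The set $I$ generates $C$, is invariant under $TS$, and is centralized by $C$. Its $T$-orbits have size $p$.

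Put $R=R_1^I$ and form the permutational wreath product
$$\widehat G=(E^I\rtimes R)\rtimes(TS).$$
Let $\kappa:Z(E^I)=\mathbb F_p^I\to C$ send the basis vector indexed by $i\in I$ to the element $i$. This is a $TS$-equivariant surjection. Both $Z(E^I)$ and $C$ centralize $E^IR$. So $\{z\kappa(z)^{-1}:z\in Z(E^I)\}$ is a normal subgroup of $\widehat G$. Let $G$ be the quotient, and let $W$ be the image of $E^I$.

The group $RTS$ embeds in $G$, and
$$W\cap RTS=C=C_W(R)\le Z(W),\qquad W/C=\bigoplus_{i\in I}(U_i\oplus U_i^*).$$
The coordinate copies $U_i$ and $U_i^*$ embed in $W$ and generate it. They are pairwise non-isomorphic, non-trivial irreducible $R$-modules, each with endomorphism ring $\mathbb F_p$.

The group $G$ is solvable, with Sylow $p$-subgroup $P=WT$ and Hall $p'$-subgroup $RS$. Its Sylow $q$-, $r$- and $\ell$-subgroups are abelian, and $|G|$ is odd when $p$ is odd.

We have $P/C=(W/C)\rtimes A$. Here $W/C$ is a direct sum of $p$-dimensional permutation modules for $A$, so $\gamma_{p+1}(P)\le C$. Since $[C,P,P]=1$, the class of $P$ is at most $p+2$.

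**$G$ has no $p$-model.** Suppose $N$ is a $p$-model, with $RS$ fixing $1$. Put $F=C_N(R)$.

Every point of $N$ has the form $wt\cdot1$ with $w\in W$ and $t\in T$. Since $T$ normalizes $R$, an element $g\in R$ sends this point to $(gwg^{-1})t\cdot1$. As $W$ acts freely, the point lies in $F$ exactly when $w\in C_W(R)=C$. Therefore
$$F=T\cdot1,\qquad|N:F|=|W:C|=\prod_{i\in I}|U_i||U_i^*|.$$
The subgroup $F$ is invariant under the affine action of $TS$. So it is a $p$-model of $TS$ in which $S$ fixes $1$.

By coprime action, $|N:F|$ is the product of the orders of the non-trivial $R$-composition factors of $N$. By Lemma 5(1), every $U_i$ and every $U_i^*$ occurs among them. The displayed equality shows that each occurs exactly once. These subgroups generate $W$, so by Lemma 5(2), $\lambda_w$ fixes $F$ pointwise for all $w\in W$. That is,
$$w\cdot y=\delta(w)y\qquad(w\in W,\ y\in F).$$

The same permutation action is also affine for the opposite group of $N$, because
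$$g\cdot y=\bigl(\delta(g)\lambda_g(y)\delta(g)^{-1}\bigr)\,\delta(g).$$
Applying the preceding argument to that $p$-model gives $w\cdot y=y\,\delta(w)$ for $w\in W$ and $y\in F$. Since $C\le W$, condition (7.1) holds. This contradicts Lemma 6.

By Lemma 1, $G$ is not the multiplicative group of a skew brace of nilpotent type. Finally, $p$ is not exceptional for $G$, since either $p=2$ or $|G|$ is odd. Theorem C therefore shows that the class of $P$ is exactly $p+2$. ∎
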